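\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}

\title{A computer-free proof for a tight single-change covering design with
block size \texorpdfstring{$6$}{6}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bean's theorem that there is a tight single-change
covering design with $v=26$ and $k=6$. The original proof is a computer check of
a list of $63$ blocks. We generate a variant of that design from ten short words,
read off the covering property one class of elements at a time, and deduce
tightness by counting.
\end{abstract}

\begin{keyword}
tight single-change covering design \sep persistent pair \sep explicit
construction
\MSC[2020] 05B40 \sep 05B30
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

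Let $S$ be a set of $v>k$ elements, and consider a sequence of $k$-subsets of $S$,
called \emph{blocks}. Two elements \emph{meet} if some block contains both. The
sequence is a \emph{tight single-change covering design}~\cite{wyz,tsccd95}, or
$\mathrm{tsccd}(v,k)$, when
\begin{enumerate}
\item[(i)] every two elements of $S$ meet (covering);
\item[(ii)] consecutive blocks share exactly $k-1$ elements, so that one element
enters at each step (single change); and
\item[(iii)] an entering element shares no earlier block with any of the $k-1$
elements that it joins (tightness).
\end{enumerate}

Condition (iii) can be replaced by a count. Suppose that a sequence of $N$ blocks
satisfies (i) and (ii). Charge to the first block all of its $\binom{k}{2}$ pairs,
and to each later block the $k-1$ pairs in it that contain the entering element.
Every pair of $S$ is charged to the first block in which it occurs. Hence, if
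\begin{equation}
\binom{k}{2}+(N-1)(k-1)=\binom{v}{2},
\label{eq:count}
\end{equation}
then no pair is charged to any other block, and this is (iii). The argument is
standard; see~\cite{wyz,cs}.

These designs arose from a storage problem considered by Nelder~\cite{nelder}.
Their theory was developed by Wallis, Yucas and Zhang~\cite{wyz} and by Preece et
al.~\cite{tsccd95}, where the possible orders for $k\le4$ are given.
Phillips~\cite{p20} constructed a $\mathrm{tsccd}(20,5)$. Preece's question
whether $k>5$ is possible was answered by Bean~\cite{bean}, who found $63$ blocks
with a satisfiability solver and used a second program to check that each of the
$325$ pairs occupies a single run of them. We prove his theorem by hand.

\begin{theorem}[Bean~\cite{bean}]\label{thm:main}
A $\mathrm{tsccd}(26,6)$ exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:stages} constructs a single-change sequence of $63$ blocks of
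size $6$ on $26$ elements, and Section~\ref{sec:cover} shows that every two
elements meet. Since $15+62\cdot5=325=\binom{26}{2}$, equation~\eqref{eq:count}
holds and the sequence is tight.
\end{proof}

The sequence was obtained by analysing Bean's design and rearranging part of it.
Its overall shape, including the three persistent pairs (pairs that stay together
for $v-k$ consecutive blocks~\cite{tsccd95}), is due to him. What is new is the
division into stages and the proof that this makes possible. In each stage some
elements stand still while others file past, so that whole classes of pairs are
covered at once and the blocks need never be listed. The proof assumes nothing
from~\cite{bean}; Section~\ref{sec:remarks} compares the two designs.

\section{A construction in stages}
\label{sec:stages}

A \emph{stage} consists of a \emph{fixed set} $F$ of at most five elements and a
\emph{word} of distinct letters not in $F$, some of which are bracketed. Put
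$m=5-|F|$. The first $m$ letters are unbracketed. Each subsequent letter $x$, in
turn, gives the block
\[
F\ \cup\ \{\text{the last $m$ unbracketed letters before $x$}\}\ \cup\ \{x\}.
\]
Without brackets, this just slides a window of length $m+1$ along the word. A
bracketed letter stays for one block only, like the elements inserted in the
recursive constructions of~\cite{tsccd95}. For example, if $|F|=4$, then the word
$p\,q\,(r\,s)\,t\,u$ adjoins to $F$ the successive pairs $pq$, $qr$, $qs$, $qt$,
$tu$.

Every stage satisfies (ii). Indeed, the letter following $x$ replaces $x$ if $x$
is bracketed, and otherwise replaces the earliest letter of the word that lies in
the block given by $x$.

Let $S$ consist of the ten digits $0,1,\dots,9$ and the sixteen elements of
\begin{gather*}
A=\{a,a'\},\quad B=\{b,b'\},\quad C=\{c,c'\},\quad D=\{d,d'\},\\
G=\{g_1,g_2,g_3,g_4\},\quad H=\{h_1,h_2,h_3,h_4\}.
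\end{gather*}
Take the ten stages of Table~\ref{tab:design} in order. Each starts with the block
formed by $F$ and the first $6-|F|$ letters, and ends with the block formed by $F$
and the last $6-|F|$ letters. Comparing adjacent lines shows that each stage ends
with the block that starts the next. Writing these nine shared blocks only once,
we obtain a single-change sequence of $72-9=63$ blocks.

\begin{table}[ht]
\centering
\caption{A $\mathrm{tsccd}(26,6)$ in ten stages. The last column is the number of
blocks in the stage, namely the length of the word minus $m$; its sum is $72$.}
\label{tab:design}
\medskip
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllr}
\hline
Stage & Fixed set & Word & Blocks\\
\hline
I    & $\{a,3,4\}$ & $0\ 1\ d'\ a'\ 2\ d$ & 4\\
II   & $A$ & $d\ 2\ 3\ 4\ 5\ 6\ 7\ (8)\ b\ b'$ & 7\\
III  & $A\cup B$ & $6\ 7\ (9)\ h_2\ g_1\ (h_1\ h_3)\ h_4\ (g_2\ g_3)\ g_4\ c\ c'$ & 12\\
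IV   & $B\cup C$ & $a\ a'\ 0\ 2\ 8\ (3\ 4)\ 1\ d\ d'$ & 9\\
V    & $C\cup D$ & $b\ b'\ 5\ 9\ 6\ h_1\ 7\ (h_4)\ h_3\ (g_3)\ g_2\ (h_2)\ g_1$ & 12\\
VI   & $\{g_1,g_2\}$ & $c\ c'\ d'\ d\ g_4\ 8\ 0\ g_3$ & 5\\
VII  & $G$ & $8\ 0\ (5\ 6)\ 7\ (1\ 3)\ 2\ 9\ 4$ & 9\\
VIII & $\{4,9\}$ & $g_1\ g_2\ g_3\ g_4\ h_1\ h_2\ h_3\ h_4$ & 5\\
IX   & $H$ & $4\ 9\ (8\ 3\ 0)\ 1\ (5)\ 2$ & 7\\
X    & $\{1,2,h_2,h_3,h_4\}$ & $h_1\ 6$ & 2\\
\hline
\end{tabular}
\end{table}

\section{The covering property}
\label{sec:cover}

Most pairs are covered by one observation: \emph{a fixed element of a stage meets
every other element occurring in that stage}. We treat the classes in turn. Once
an element is known to meet all the others, we disregard it.

\subsection{The pairs \texorpdfstring{$A$, $B$, $C$ and $D$}{A, B, C and D}}

Apart from the very first block, all blocks of stages I--III contain $A$, and
between them they contain every element except $0$. Stages III and IV fix $B$ and
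involve every element except $5$. Stages IV and V fix $C$ and involve every
element except $g_4$. Each exceptional element meets the two members of its pair
separately:
\begin{center}
\begin{tabular}{lll}
$0$   & meets $a$ in I   & and $a'$ in IV,\\
$5$   & meets $b$ in II  & and $b'$ in V,\\
$g_4$ & meets $c$ in III & and $c'$ in VI.
\end{tabular}
\end{center}
This disposes of $A$, $B$ and $C$.

Stage V fixes $D$, and a block of stage VI contains $D\cup\{g_4,8\}$. This leaves
only $0,1,2,3,4$ to be met by $d$ and $d'$. In stage I, $d'$ meets all five and $d$
meets $2,3,4$. Finally, $d$ meets $1$ in IV and $0$ in VI.

\subsection{The quadruples \texorpdfstring{$G$ and $H$}{G and H}}

Stage VII fixes $G$ and involves every digit. Stage IX fixes $H$ and involves
every digit except $6$ and $7$. The digit $6$ meets $h_1$ in V and the rest of $H$
in X. The digit $7$ meets $h_2$ in III and the rest of $H$ in V.

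Stage VIII covers the pairs $g_ih_j$ with $i>j$. In stage III, $g_1$ meets all of
$H$ and $h_4$ meets all of $G$. The remaining pairs $g_2h_2$, $g_2h_3$ and
$g_3h_3$ occur in V. This disposes of $G$ and $H$.

\subsection{The digits}

Any two of $2,3,\dots,7$ that differ by at most three meet in stage II. Of the
other three pairs in this range, $\{2,7\}$ and $\{3,7\}$ occur in VII, and
$\{2,6\}$ occurs in X. Every remaining pair contains $9$, $8$, $0$ or $1$, and
\begin{center}
\begin{tabular}{l}
$9$ meets $7$ in III;\quad $5,6$ in V;\quad $2,4$ in VII;\quad $0,1,3,8$ in IX;\\
$8$ meets $5,6,7$ in II;\quad $1,2,3,4$ in IV;\quad $0$ in VII;\\
$0$ meets $1,3,4$ in I;\quad $2$ in IV;\quad $5,6,7$ in VII;\\
$1$ meets $3,4$ in I;\quad $7$ in VII;\quad $2,5$ in IX;\quad $6$ in X.
\end{tabular}
\end{center}
Thus every two elements of $S$ meet, as required. \qed

\section{Concluding remarks}
\label{sec:remarks}

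To compare with the labels of~\cite{bean}, make the substitution
\begin{align*}
(0,1,\dots,9)&\mapsto(6,5,8,3,2,10,11,12,13,16),\\
(a,a',b,b',c,c',d,d')&\mapsto(1,7,14,15,25,26,9,4),\\
(g_1,\dots,g_4,h_1,\dots,h_4)&\mapsto(18,23,21,24,19,17,20,22).
\end{align*}
Stages I, II, IV, VII, VIII and IX then become segments of Bean's list. Stages III
and V were rearranged to shorten the argument for $G$ and $H$, with corresponding
changes to VI and X.

The construction is still specific to $v=26$. It does not decide the orders $21$
and $25$, or the case $k>6$, all of which are left open in~\cite{bean}.

\end{document}
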